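\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{define}[theorem]{Definition}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\GA}{{\mathbb{G}_A}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[]{Which quantum invariants characterize adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adequate knots are the knots for which the degree span of the colored Jones polynomial grows as fast as the crossing number allows. We consider the quantum invariants of an arbitrary simple Lie algebra, colored by the multiples of a dominant weight, and prove that they give the same characterization if and only if the weight is self-dual. For a self-dual weight, non-adequate knots miss the maximal growth rate by an amount bounded below independently of the knot. For every other weight, infinitely many non-adequate knots attain it.

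\bigskip
\noindent {2020 {\em Mathematics Classification:} {\rm 57K10, 57K16, 17B37.}}
\end{abstract}

\maketitle

\section{Introduction}

Adequate knots were introduced by Lickorish and Thistlethwaite \cite{LT} as a generalization of alternating knots. They are defined by a condition on a diagram (see Definition \ref{defi:adequate}), but they can also be described by invariants. Kalfagianni \cite{Ka}, using work of Lee \cite{Lee} and Abe \cite{Abe}, showed that a knot $K$ is adequate exactly when the quadratic and linear terms of the span of its colored Jones polynomial take prescribed values in terms of the crossing number $c(K)$ and the Turaev genus $g_T(K)$. Kalfagianni and Lee \cite{KL} later proved that the quadratic term suffices.

These theorems concern the Lie algebra $\fsl_2$, and their proofs use the skein theory of the Kauffman bracket. In higher rank, extreme terms of quantum invariants have been studied for torus knots \cite{GV} and, in the case of $\fsl_3$, for semi-adequate and positive links \cite{Yuasa, HK}. In this paper we decide, for every simple Lie algebra and every dominant weight, whether the characterization holds.

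To state our results, let $\g$ be a complex simple Lie algebra. Normalize the inner product on weights so that short roots satisfy $(\alpha,\alpha)=2$. Let $\rho$ be half the sum of the positive roots, and let $w_0$ be the longest element of the Weyl group $W$. For a dominant integral weight $\lambda\neq 0$ put $\lambda^*=-w_0\lambda$. The weight is \emph{self-dual} if $\lambda^*=\lambda$. All weights are self-dual in types $A_1$, $B_r$, $C_r$, $D_{2r}$, $E_7$, $E_8$, $F_4$ and $G_2$.

Let $J_K(\lambda)$ be the Reshetikhin--Turaev invariant \cite{RT} of $K$, colored by the irreducible $U_q(\g)$-module $V_\lambda$, with the unknot taking the value $\dim_qV_\lambda$. Its \emph{span} is the difference of its largest and smallest exponents of $q$. Define
$$jd_K(\lambda)=\limsup_{n\to\infty}\ \frac{2\,\spn J_K(n\lambda)}{(\lambda,\lambda+\lambda^*)\,n^2}.$$
For the fundamental weight of $\fsl_2$, the invariant $J_K(n\lambda)$ is the $(n+1)$-st colored Jones polynomial in the variable $t=q^{\pm2}$, and $jd_K(\lambda)$ is the Jones diameter of \cite{KL}.

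\begin{theorem}\label{mainintro}
Let $\g$ be a simple Lie algebra and let $\lambda\ne 0$ be a dominant integral weight. Then $jd_K(\lambda)\le 2c(K)$ for every knot $K$, and the following are equivalent:
\begin{enumerate}
\item The knots with $jd_K(\lambda)=2c(K)$ are exactly the adequate knots.
\item The weight $\lambda$ is self-dual.
\end{enumerate}
\end{theorem}

Each implication has a sharper form. We begin with self-dual weights, where the substance is in part (b) below.

\begin{theorem}\label{selfdual}
Suppose that $\lambda$ is self-dual, and let $n\geq1$.

{\rm (a)} If $K$ is adequate, then
\begin{equation}\label{exact}
\spn J_K(n\lambda)=2c(K)(\lambda,\lambda)\,n^2+2\big(c(K)+2-2g_T(K)\big)(\lambda,\rho)\,n,
\end{equation}
and all its diagrams with $c(K)$ crossings are adequate.

{\rm (b)} If $K$ is not adequate, then
\begin{equation}\label{gap}
\spn J_K(n\lambda)\le \big(2c(K)(\lambda,\lambda)-1\big)\,n^2+C\,(\lambda,\rho)\,n,
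\end{equation}
where $C$ depends only on $c(K)$. In particular $jd_K(\lambda)\le 2c(K)-1/(\lambda,\lambda)$.
\end{theorem}

For $\g=\fsl_2$ this contains the characterizations of \cite{Ka} and \cite{KL}. Our proof does not use them. It also follows that one large color is enough.

\begin{corollary}\label{single}
Let $\lambda$ be self-dual and fix $n>C(\lambda,\rho)$. Then $K$ is adequate if and only if $\spn J_K(n\lambda)\geq 2c(K)(\lambda,\lambda)n^2$. It is alternating if and only if
$$\spn J_K(n\lambda)=2c(K)(\lambda,\lambda)\,n^2+2(c(K)+2)(\lambda,\rho)\,n.$$
\end{corollary}

The next theorem shows that self-duality is necessary, and that the gap in Theorem \ref{selfdual}(b) has to depend on the color.

\begin{theorem}\label{examples}
{\rm (a)} If $\lambda$ is not self-dual, then infinitely many non-adequate knots satisfy $jd_K(\lambda)=2c(K)$.

{\rm (b)} If $\g=\fsl_N$ with $N\ge6$, then infinitely many non-adequate knots satisfy $jd_K(\rho)\geq 2c(K)-12/(N+1)$.
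\end{theorem}

Thus every weight that is not self-dual gives a sharp lower bound for the crossing number of some knots for which the Jones diameter does not.

The main tools are Kashiwara's crystal bases \cite{Kas}, the crystal limit of the braiding as described by Matassa and Yuncken \cite{MY}, and K\'alm\'an's front diagrams for adequate knots \cite{Kal}. Our methods leave the following open.

\begin{problem}
For a self-dual weight $\lambda$, find the infimum of $2c(K)-jd_K(\lambda)$ over all non-adequate knots. For the other weights, decide whether all adequate knots satisfy $jd_K(\lambda)=2c(K)$.
\end{problem}

Section 2 collects the facts that we need about quantum groups. In Section 3 we bound the degree for an arbitrary diagram and compute it for adequate diagrams. Section 4 proves Theorem \ref{selfdual} and Corollary \ref{single}. In Section 5 we construct the knots of Theorem \ref{examples} and deduce Theorem \ref{mainintro}.

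\section{Quantum invariants}

We work over a field $\FF$ obtained from $\QQ(q)$ by adjoining a suitable root of $q$. The degree of an element of $\FF$ is its order of growth at $q=\infty$. On $U_q(\g)$ we use the coproduct
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,$$
where $K_i$ acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$. This is the convention of \cite{Kas}, with $q$ replaced by $q^{-1}$. Divided powers are written $F_i^{(m)}$.

Give $V_\lambda$ its global crystal basis, and give tensor products of such modules the product basis. The \emph{degree} of a vector or of a linear map is the largest degree of its coordinates. We write $x\equiv y$ if $\deg(x-y)<0$.

For $w\in W$, the weight space of $V_\lambda$ of weight $w\lambda$ is spanned by a single basis vector, which we denote by $v_w$. If $a=(w\lambda,\alpha_i^\vee)\geq0$, then $v_{s_iw}=F_i^{(a)}v_w$. We write $v_+$ and $v_-$ for the highest and lowest basis vectors of $V_\lambda$, or of a tensor product. We use the following standard facts \cite{Kas}.

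\smallskip
(C1) Each of these modules has a symmetric bilinear form $(\,\cdot\mid\cdot\,)$ whose Gram matrix is $\equiv 1$. It is multiplicative under tensor products, distinct weight spaces are orthogonal, and the adjoint of $F_i$ is a multiple of $K_i^{-1}E_i$. Hence $\deg(u\mid u)=2\deg u$, orthogonal projections do not raise degrees, and the adjoint $f^\dagger$ of a morphism $f$ is a morphism. By Schur's lemma applied to $f^\dagger f$, \emph{a morphism with irreducible source changes the degrees of all nonzero vectors by the same amount.} The same is true for the subalgebra $U_q(\fsl_2)$ attached to a simple root.

\smallskip
(C2) The Kashiwara operator $\tilde f_i$ is defined by $\tilde f_iF_i^{(m)}u=F_i^{(m+1)}u$ for weight vectors $u$ with $E_iu=0$. It commutes with morphisms and does not raise degrees. If $u,u'$ are weight vectors of degree at most $0$ that are killed by $E_i$, then
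\begin{equation}\label{rule}
\tilde f_i^{\,m}(u\otimes u')\equiv F_i^{(a)}u\otimes F_i^{(m-a)}u',\qquad a=\min\{m,(\wt u,\alpha_i^\vee)\}.
\end{equation}

\smallskip
(C3) The \emph{Cartan component} of $V_\lambda\otimes V_\mu$ is the set of basis vectors that are $\equiv\tilde f_{i_1}\cdots\tilde f_{i_m}v_+$ for some $i_1,\dots,i_m$. It is the crystal of the summand $V_{\lambda+\mu}$, and it contains all basis vectors of the forms $b\otimes v_+$ and $v_-\otimes b$. The invariant line of $V_\lambda\otimes V_{\lambda^*}$ is spanned by a vector $\iota\equiv v_+\otimes v_-$.

\smallskip
The braiding $R_{\lambda\mu}\colon V_\lambda\otimes V_\mu\to V_\mu\otimes V_\lambda$ acts on weight vectors by
\begin{equation}\label{triangular}
R_{\lambda\mu}(x\otimes y)=q^{(\wt x,\wt y)}\,y\otimes x+\sum y'\otimes x',\qquad \wt x'>\wt x .
\end{equation}
The rescaled map $\bar R_{\lambda\mu}=q^{-(\lambda,\mu)}R_{\lambda\mu}$ has entries in $\QQ(q)$. The ribbon twist acts on $V_\nu$ by $q^{\theta(\nu)}$, where $\theta(\nu)=(\nu,\nu+2\rho)$. The limit in the next lemma is the Cartan braiding of \cite{MY}; we include the short proof.

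\begin{lemma}\label{braiding}
We have $\bar R_{\lambda\mu}^\dagger=\bar R_{\mu\lambda}$ and $\deg \bar R_{\lambda\mu}=0$. Up to terms of negative degree, $\bar R_{\lambda\mu}$ is the crystal isomorphism between the Cartan components and sends all other basis vectors to zero. In particular, the off-diagonal entries of $\bar R_{\lambda\lambda}$ have degree at most $-1$.
\end{lemma}

\begin{proof}
By \eqref{triangular}, the morphisms $\bar R_{\lambda\mu}^\dagger$ and $\bar R_{\mu\lambda}$ agree on $v_+\otimes v_-$, which generates $V_\mu\otimes V_\lambda$. So they are equal, and $\bar R_{\lambda\mu}^\dagger\bar R_{\lambda\mu}$ acts on each summand $V_\nu$ by $q^{\theta(\nu)-\theta(\lambda+\mu)}$. This exponent is negative unless $\nu=\lambda+\mu$. Hence $\bar R_{\lambda\mu}\equiv\bar R_{\lambda\mu}P$, where $P$ is the orthogonal projection to $V_{\lambda+\mu}$. Since $\bar R_{\lambda\mu}v_+=v_+$, the lemma follows from (C1)--(C3).
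\end{proof}

We read tangle diagrams from bottom to top. A strand of color $\lambda$ carries $V_\lambda$ where it points up, and the dual module where it points down. We identify the dual with $V_{\lambda^*}$. A local minimum is a \emph{cup} and a local maximum is a \emph{cap}.

\begin{lemma}\label{cups}
The identification can be scaled so that every cup has the form $z\iota$ and every cap has the form $z\iota^\dagger$, with scalars $z$ of degree $(\lambda,\rho)$. The part of $\iota\in V_\lambda\otimes V_{\lambda^*}$ whose first factor has weight $\mu$ has degree $(\mu-\lambda,\rho)$.
\end{lemma}

\begin{proof}
Let $e,d$ be the cup and the cap on $V_\lambda\otimes V_{\lambda^*}$, and let $e',d'$ be those on $V_{\lambda^*}\otimes V_\lambda$. By Schur's lemma they are multiples of $\iota$ or $\iota^\dagger$. The composite $de$ is the quantum dimension, to which the weight $\mu$ contributes $q^{2(\mu,\rho)}$ times its multiplicity. This gives the last assertion. Moreover,
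$$\deg e+\deg d=\deg e'+\deg d'=\deg e+\deg d'=2(\lambda,\rho).$$
The first two sums are degrees of quantum dimensions. The third is found by applying the identity $(1\otimes d')(e\otimes1)=1$ to $v_+$ and using the last assertion for $\lambda^*$. Now scale so that $\deg e=(\lambda,\rho)$.
\end{proof}

To \emph{bend} an outermost strand is to move it from the source of a linear map to the target, or back, by means of a cup or a cap. By Lemma \ref{cups} this changes the degree by at most $(\lambda,\rho)$.

\section{The degree for adequate diagrams}

The all-$A$ state of a diagram $D$ is obtained by choosing the $A$-resolution at every crossing. The graph $\GA$ has a vertex for each of the $v_A(D)$ resulting circles and an edge for each crossing. Let $D^!$ be the mirror image of $D$, and put $v_B(D)=v_A(D^!)$. We write $c_\pm(D)$ for the numbers of positive and negative crossings, and $c(D)$ for their sum.

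\begin{define}\label{defi:adequate}
A diagram $D$ is \emph{$A$-adequate} if no edge of $\GA$ is a loop. It is \emph{adequate} if $D$ and $D^!$ are both $A$-adequate. A knot is \emph{adequate} if it has an adequate diagram.
\end{define}

The Turaev genus $g_T(K)$ is the minimum of $(2+c(D)-v_A(D)-v_B(D))/2$ over all diagrams of $K$. It vanishes exactly for alternating knots \cite{DFK}, and every adequate diagram attains the minimum \cite[Theorem 3.2]{Abe}.

Call a tangle diagram in Morse position \emph{upright} if at every crossing the overstrand joins the lower left to the upper right. A planar isotopy makes any diagram upright. In an upright diagram the $A$-resolutions are vertical, and a crossing is positive exactly when its strands both point up or both point down.

For an upright diagram $T$ colored by $\lambda$, let $[T]_\lambda$ be its Reshetikhin--Turaev operator with every $R$ replaced by $\bar R$. If $T$ has $m(T)$ cups and caps, then Lemmas \ref{braiding} and \ref{cups} give
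\begin{equation}\label{crude}
\deg\,[T]_\lambda\le m(T)\,(\lambda,\rho).
\end{equation}
The framed invariant of a knot diagram $D$ is
$$\la D\ra_\lambda=q^{c_+(D)(\lambda,\lambda)+c_-(D)(\lambda,\lambda^*)}\,[D]_\lambda .$$
In particular, $[D]_\lambda$ depends only on $D$ as a diagram on the sphere. The invariant $J_K(\lambda)$ differs from $\la D\ra_\lambda$ by a power of $q$, and taking the mirror image inverts $q$. Therefore
\begin{equation}\label{span}
\spn J_K(\lambda)=c(D)\,(\lambda,\lambda+\lambda^*)+\deg\,[D]_\lambda+\deg\,[D^!]_\lambda .
\end{equation}
Applying \eqref{crude} and \eqref{span} to $n\lambda$, we obtain
\begin{equation}\label{upper}
jd_K(\lambda)\le 2c(K).
\end{equation}

Call two crossings \emph{twins} if they bound a bigon and can be drawn upright with one directly above the other. They give parallel edges of $\GA$. The second case of the next proposition is needed in Section 5.

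\begin{proposition}\label{adequate}
Let $D$ be $A$-adequate. Suppose that $\lambda$ is self-dual, or that the negative crossings of $D$ are partitioned into pairs of twins. Then $\deg\,[D]_\lambda=2v_A(D)(\lambda,\rho)$.
\end{proposition}

\begin{proof}
Extending a construction of Ng \cite{Ng}, K\'alm\'an showed that an $A$-adequate diagram is isotopic to a front in which each all-$A$ circle has exactly two cusps \cite[proof of Theorem 4]{Kal}. After a quarter turn, this is an upright diagram in which each circle has one cup and one cap, joined by a left arc and a right arc. In the second case, apply this to the diagram with each pair of twins replaced by one crossing, and then restore the twins, one directly above the other.

Divide the cups and caps by the scalars of Lemma \ref{cups}. We claim that at each height the resulting vector is $\equiv$ the basis vector with $v_+$ on all left arcs and $v_-$ on all right arcs. Cups and caps preserve this property by (C3).

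A crossing cannot have a left arc on its left and a right arc on its right. Indeed, both arcs would then lie on the outer boundary circle of the region between them, which would give a loop in $\GA$. So the vector entering a crossing is $v_+\otimes v_+$, $v_-\otimes v_+$ or $v_-\otimes v_-$, and it lies in the Cartan component. By Lemma \ref{braiding}, up to terms of negative degree, it is fixed by a crossing between equal modules and by a pair of twins. This proves the claim.

At the top we get a scalar $\equiv1$. Restoring the $2v_A(D)$ scalars finishes the proof.
\end{proof}

\section{Self-dual weights and adequate knots}

We now show that a single loop in $\GA$ lowers the degree quadratically. We cut the knot open next to the loop and fix a highest weight vector there. In the $n$-cable, this forces either a loss at the loop crossing or a transfer of weight across many parallel strands.

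\begin{proposition}\label{loop}
Let $D$ be a knot diagram that is not $A$-adequate. There is a number $m$, depending only on $D$, such that
$$\deg\,[D]_{n\lambda}\le -n^2+m\,(\lambda,\rho)\,n$$
for all self-dual $\lambda\neq0$ and all $n\geq1$.
\end{proposition}

\begin{proof}
Let $x$ be a crossing that gives a loop of $\GA$. On the sphere, draw $D$ as the braid-like closure of the upright crossing $x$ followed by an upright tangle $T$ with two bottom and two top endpoints. Since $x$ is a loop, the all-$A$ state of $T$ joins the bottom endpoints to each other and the top endpoints to each other. We will take $m=m(T)+4$.

Put $V=V_\lambda$. Since $\lambda$ is self-dual, strands of color $\lambda$ carry $V$ in both directions. For a basis vector $y$ of $V$ set
$$h(y)=\frac{(\wt y,\lambda)}{2(\lambda,\lambda)}\in\left[-\tfrac12,\tfrac12\right].$$

\smallskip
\emph{Step 1: Opening the knot.} Let $P$ be the projection of $V^{\otimes n}$ to $V_{n\lambda}$. Let $X_n$ and $T_n$ be the operators $[\,\cdot\,]_\lambda$ of the blackboard $n$-cables of $x$ and $T$, with $P$ inserted once in the cable of $T$. Then $[D]_{n\lambda}$ is the quantum trace of $T_nX_n$ on $V^{\otimes n}\otimes V^{\otimes n}$.

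The partial quantum trace over the second factor is a multiple of $P$, because $P$ slides along the knot. The multiple can be read off at $v_+\in V^{\otimes n}$. Thus
\begin{equation}\label{open}
[D]_{n\lambda}=\dim_qV_{n\lambda}\ \sum_b q^{2(\wt b,\rho)}M_b,
\end{equation}
where $b=b_1\otimes\dots\otimes b_n$ runs over the basis of $V^{\otimes n}$, and $M_b$ is the diagonal entry of $T_nX_n$ at $v_+\otimes b$.

By \eqref{triangular} we have $X_n(v_+\otimes b)=q^{e}\,b\otimes v_+$, where
\begin{equation}\label{first}
e=-2(\lambda,\lambda)\,n\sum_{j=1}^n\big(\tfrac12-h(b_j)\big)\le -n\sum_{j=1}^n\big(\tfrac12-h(b_j)\big).
\end{equation}
The inequality holds because $2(\lambda,\lambda)=(\lambda,\lambda-w_0\lambda)$ is a positive integer. So $M_b=q^eN_b$, where $N_b$ is the entry of $T_n$ from $b\otimes v_+$ to $v_+\otimes b$.

\smallskip
\emph{Step 2: Estimating $N_b$.} We claim that
\begin{equation}\label{second}
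\deg N_b\le m(T)(\lambda,\rho)\,n-n\sum_{j=1}^n\big(\tfrac12+h(b_j)\big).
\end{equation}
The operator $[\,\cdot\,]_\lambda$ of a positive full twist on $n$ strands acts on a summand $V_\nu$ by $q^{\theta(\nu)-\theta(n\lambda)}$. Its $k$-th power therefore differs from $P$ by a map whose degree tends to $-\infty$ with $k$. So it is enough to prove \eqref{second} with $P$ replaced by $k$ full twists, for every $k$.

We now have an upright diagram in a rectangle. Its all-$A$ state consists of $n$ nested arcs at the bottom, $n$ nested arcs at the top, and some circles. To each complementary region assign the number of bottom arcs enclosing it minus the number of top arcs enclosing it. To each arc or circle assign the average $s$ of the numbers on its two sides. Two curves that meet at a crossing border a common region, so their values of $s$ differ by at most $1$. The bottom arc starting at $b_j$ has $s=j-\frac12$. The top arc starting at $b_j$ has $s=-(n-j+\frac12)$. The other end of each of these arcs carries $v_+\in V$.

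The entry $N_b$ is a sum, over labelings of the strands by basis vectors of $V$, of products of entries of cups, caps and $\bar R_{\lambda\lambda}$. Fix a labeling with nonzero product. For a generic horizontal line let $H=\sum s\cdot h(y)$, summed over the points where the line meets the diagram, with $y$ the label at that point. Then
$$H_{\rm bottom}-H_{\rm top}=n\sum_{j=1}^n\big(\tfrac12+h(b_j)\big).$$

The quantity $H$ does not change at a cup or a cap, since the two legs have the same $s$ and opposite weights. At a crossing, weight conservation shows that $h$ changes by some $\delta$ on the left arc of the $A$-resolution and by $-\delta$ on the right arc. As $|\delta|\le1$, the quantity $H$ changes by at most $1$. If it changes at all, then $\delta\ne0$ and the entry of $\bar R_{\lambda\lambda}$ is off-diagonal. By Lemma \ref{braiding}, at least $H_{\rm bottom}-H_{\rm top}$ crossings therefore contribute degree at most $-1$, and the others contribute degree at most $0$. Each of the $n\,m(T)$ cups and caps contributes at most $(\lambda,\rho)$. This proves \eqref{second}.

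\smallskip
Adding \eqref{first} and \eqref{second} gives $\deg M_b\le -n^2+m(T)(\lambda,\rho)n$. The other two factors in \eqref{open} each have degree at most $2(\lambda,\rho)n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfdual}]
Let $D$ be an adequate diagram of $K$. By \eqref{span} and Proposition \ref{adequate},
$$\spn J_K(n\lambda)=2c(D)(\lambda,\lambda)n^2+2\big(v_A(D)+v_B(D)\big)(\lambda,\rho)n.$$
Then $c(D)=c(K)$ by \eqref{upper}, and Abe's theorem gives \eqref{exact}.

Next, let $K$ be any knot, and suppose that it has a non-adequate diagram $D$ with $c(K)$ crossings. Apply Proposition \ref{loop} to one of $D,D^!$ and \eqref{crude} to the other. Then \eqref{span} gives \eqref{gap}. There are finitely many knot diagrams with $c(K)$ crossings, so $C$ can be chosen to depend only on $c(K)$. This proves (b). Since \eqref{exact} and \eqref{gap} are incompatible for large $n$, it also proves the last claim of (a).
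\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
For $n>C(\lambda,\rho)$, the right side of \eqref{gap} is smaller than $2c(K)(\lambda,\lambda)n^2$ and the right side of \eqref{exact} is larger. This gives the first statement. The second follows from it and \eqref{exact}, since alternating knots are the adequate knots with $g_T(K)=0$.
\end{proof}

\section{Weights that are not self-dual}

We now build loops that cause no quadratic loss of degree. In this section $\lambda\neq0$ is fixed, all tangles are colored by $n\lambda$, and $[T]$ means $[T]_{n\lambda}$. The diagrams themselves do not depend on $n$.

\begin{define}
A \emph{relay} is an upright tangle diagram $G$ with one bottom endpoint, no closed components and only negative crossings, whose all-$A$ state joins the bottom endpoint to the rightmost top endpoint.

Write $[G]\colon V\to N\otimes V'$, where $V$ and $V'$ are the modules at these two endpoints. Let $[G]_{w,w'}\in N$ be the coefficient of $v_{w'}$ in $[G]v_w$. We say that $G$ \emph{takes $w$ to $w'$ at cost $\kappa$} if
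$$\deg\,[G]_{w,w'}\geq-\kappa n^2-O(n).$$
\end{define}

The \emph{elementary relay} consists of a vertical strand and a cup on its left, whose right leg crosses the strand once, negatively. Suppose that the strand carries $V_{n\zeta}$, where $\zeta$ is $\lambda$ or $\lambda^*$. By Lemma \ref{cups} and the first term of \eqref{triangular}, this relay takes $w$ to $w'$ at cost
\begin{equation}\label{cost}
(\zeta,\zeta^*)-(w\zeta,w'\zeta^*).
\end{equation}

A relay $G_2$ can be attached to the rightmost top endpoint of a relay $G_1$ if the directions agree. \emph{Costs add under this operation.} Indeed, the weight space of $v_{w'}$ is one-dimensional, so $[G_1]_{w,w'}\otimes[G_2]_{w',w''}$ is a component of the new coefficient with respect to the weight of the first factor. The elementary relay reverses the direction and takes $w$ to $w$ at cost $0$. So we can always adjust the directions at the two ends of a relay.

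\subsection{From relays to knots}

\begin{proposition}\label{closing}
Suppose that a relay $G$ takes $1$ to $w_0$ at cost $\kappa$. Then $G$ is contained in a diagram $D$ of a knot $K$ such that $D$ is not $A$-adequate and
$$jd_K(\lambda)\geq 2c(D)-\frac{4\kappa}{(\lambda,\lambda+\lambda^*)}.$$
\end{proposition}

\begin{proof}
We use reflection positivity to rule out cancellation. Assume that both ends of $G$ point up. Start with a cup, attach $G$ to its left leg, and cross the last two strands. Call this upright tangle $Z$, and let $\xi=[Z]$, which is a vector. The last crossing is negative, and it gives a loop of $\GA$ in any diagram containing $Z$.

The component of $\xi$ whose last two factors are $v_-\otimes v_-$ is $[G]_{1,w_0}$ times a scalar of positive degree. Hence $\deg\xi\geq-\kappa n^2-O(n)$. Let $Z^\dagger$ be obtained by turning $Z$ over about a horizontal line in the plane and reversing its orientation. It is upright, with negative crossings. By Lemmas \ref{braiding} and \ref{cups}, its operator is $(\xi\mid\cdot\,)$ times a scalar of degree $0$.

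Call a tangle \emph{neutral} if its operator is $zf$, where $z$ is a scalar of non-negative degree and $f\equiv1$. For a neutral $T$, the diagram $D$ formed by stacking $Z$, $T$ and $Z^\dagger$ satisfies
\begin{equation}\label{positive}
\deg\,[D]\geq\deg(\xi\mid f\xi)=2\deg\xi\geq-2\kappa n^2-O(n).
\end{equation}
The following three upright tangles are neutral, by (C3) and Lemmas \ref{braiding} and \ref{cups}.
\begin{enumerate}
\item[(i)] Between two oppositely directed strands place a cup. Let each leg cross the neighboring strand twice, negatively, and cap off.
\item[(ii)] To the left of two equally directed strands place a cup. Let its right leg cross the first strand negatively. Apply (i) to this leg and the second strand. Then cross back, again negatively, and cap off.
\item[(iii)] Between two oppositely directed strands place a cup. Let each leg cross the neighboring strand once, positively, and cap off the two middle strands. This \emph{clasp} joins its two bottom endpoints to each other.
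\end{enumerate}

Stack tangles of types (i) and (ii), one for each pair of adjacent endpoints of $Z$. This gives a neutral tangle $T_0$ whose diagram is connected. Let $D_0$ be the resulting link diagram. All its crossings are negative and all its components meet $T_0$. So we can choose crossings of $T_0$ that form a spanning tree on the set of components.

Insert a clasp directly above each chosen crossing. The clasps merge the components, and we get a knot diagram $D$. After the scalars of Lemma \ref{cups} are removed, every piece of the new tangle has degree $0$ and each clasp is $\equiv1$. So the new tangle is still neutral, and \eqref{positive} holds.

Finally, $D_0^!$ is positive and hence $A$-adequate. In the graph $\GA$ of the mirror image, inserting a clasp subdivides the edge of the chosen crossing and doubles one of the two halves. Thus $D^!$ is $A$-adequate. Its negative crossings are those of the clasps, and they form pairs of twins. Proposition \ref{adequate} gives $\deg\,[D^!]\geq0$. Now apply \eqref{span}.
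\end{proof}

\subsection{Relays of cost zero}

In this subsection $\eta=\lambda-\lambda^*$ is nonzero. Then $\g$ is simply laced, and we identify roots with coroots.

\begin{lemma}\label{translate}
If a relay $G$ takes $w$ to $1$ at cost $0$, then it takes $yw$ to $y$ at cost $0$ for every $y\in W$.
\end{lemma}

\begin{proof}
In $[G]^\dagger\colon N\otimes V'\to V$, bend $N$ up on the left and $V$ down on the right. We get a morphism $\Gamma$ with source $V'\otimes V^*$. Put $u_y=v_y\otimes v_{yww_0}$. By Lemma \ref{cups},
$$\deg\Gamma(u_y)=\deg\,[G]_{yw,y}+O(n).$$
By induction on length, it suffices to show that $\deg\Gamma(u_{s_jy})\geq\deg\Gamma(u_y)-O(n)$ whenever $s_jy$ is longer than $y$.

Restrict to the subalgebra $U_q(\fsl_2)$ of $\alpha_j$, and write $E,F$ for $E_j,F_j$. The two factors of $u_y$ generate irreducible modules $U$ and $U'$, with highest weights $a,a'=O(n)$. Let $x_\pm$ and $x'_\pm$ be their highest and lowest vectors. The first factor of $u_y$ is $x_+$.

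If $u_y=x_+\otimes x'_+$, then $u_{s_jy}=x_-\otimes x'_-$ lies in the same irreducible submodule, and we are done by (C1). Otherwise $u_y=x_+\otimes x'_-$ and $u_{s_jy}=x_-\otimes x'_+$. The vector $z=\Gamma(u_{s_jy})$ has weight $a'-a$, and it lies in a module whose weights are at most $a+a'$. So it is an orthogonal sum $\sum_{i\le a}F^{(i)}z_i$ with $Ez_i=0$. On the $i$-th term, $F^{(m)}$ acts as $\tilde f^{\,m}$ times a quantum binomial coefficient of degree $mi\le ma$. On the other hand,
$$F^{(m)}(x_-\otimes x'_+)=q^{ma}\,x_-\otimes F^{(m)}x'_+ .$$
It follows that $\deg\Gamma(x_-\otimes F^{(m)}x'_+)\le\deg z$ for all $m$.

Now restrict $\Gamma$ to $U\otimes U'$ and bend $U'$. This gives a morphism with irreducible source $U$, whose value on $x_-$ has degree at most $\deg z+O(n)$. By (C1) the same holds for its value on $x_+$. Bending back, we get $\deg\Gamma(u_y)\le\deg z+O(n)$.
\end{proof}

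\begin{lemma}\label{reflection}
Let $\alpha_1,\dots,\alpha_r$ be the consecutive vertices of a path in the Dynkin diagram, with $(\eta,\alpha_1)\ne0$ and $(\eta,\alpha_j)=0$ for $1<j\le r$. Let $\beta=\alpha_1+\dots+\alpha_r$. Then some relay takes $s_\beta$ to $1$ at cost $0$.
\end{lemma}

\begin{proof}
Reversing orientations exchanges the roles of $\lambda$ and $\lambda^*$, so we may assume that $(\eta,\alpha_1)>0$. Put $V=V_{n\lambda}$, $V^*=V_{n\lambda^*}$, $k=(\lambda,\beta)\geq1$ and $t=kn$.

\smallskip
\emph{Step 1: The relay.} Take the $k$-cable of two consecutive elementary relays, starting with an upward strand. Close its last $k-1$ strands on the right. The result is a relay $G$. It contains two blocks of $k^2$ crossings, whose operators are
$$X\colon (V^*)^{\otimes k}\otimes V^{\otimes k}\to V^{\otimes k}\otimes(V^*)^{\otimes k}$$
and $X^\dagger$. The left inputs of the blocks are bent up, which changes degrees by $O(n)$.

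To bound $\deg\,[G]_{s_\beta,1}$ from below, take the entry in which the left input and the left output of the second block are both $v_+$. By \eqref{triangular}, that block then becomes the map $(V^*)^{\otimes k}\to V^{\otimes k}$ which sends $v_+$ to $v_+$ and kills all other weight spaces. So only $v_+\in V^{\otimes(k-1)}$ contributes to the partial trace over the last $k-1$ strands. It is therefore enough to show that the map
$$Y\colon (V^*)^{\otimes k}\to V^{\otimes k},\qquad Y(u)=(1\otimes v_+^\dagger)\,X(u\otimes v_{s_\beta}\otimes v_+),$$
has degree at least $-O(n)$.

\smallskip
\emph{Step 2: Removing the common part of $\lambda$ and $\lambda^*$.} Write $t\eta=\sigma-\tau$, where $\sigma$ and $\tau$ are dominant and involve disjoint sets of fundamental weights. Then $\nu=t\lambda-\sigma=t\lambda^*-\tau$ is dominant, and
$$(\sigma,\alpha_1)\geq t,\qquad(\sigma,\alpha_j)=0\ \ (1<j\le r),\qquad(\tau,\alpha_j)=0\ \ (1\le j\le r).$$
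Projecting to the top summands gives morphisms $V_\nu\otimes V_\tau\to(V^*)^{\otimes k}$ and $V^{\otimes k}\to V_\nu\otimes V_\sigma$ of degree $0$ that preserve $v_+$. Compose them with the left input and the left output of $X$ to get
$$\Psi\colon V_\nu\otimes V_\tau\otimes V^{\otimes k}\to V_\nu\otimes V_\sigma\otimes(V^*)^{\otimes k}.$$
Using $\iota\in V_{\nu^*}\otimes V_\nu$, define the morphism
$$\Phi=(\iota^\dagger\otimes1)(1\otimes\Psi)(\iota\otimes1)\colon\ V_\tau\otimes V^{\otimes k}\to V_\sigma\otimes(V^*)^{\otimes k}.$$
Both have degree at most $0$, and $\Psi v_+=v_+$. Applying \eqref{rule} along a reduced word for $w_0$ gives $\Psi(v_-\otimes v_+\otimes v_+)\equiv v_-\otimes v_+\otimes v_+$. Since $\iota\equiv v_+\otimes v_-$, we conclude that $\Phi v_+\equiv v_+$.

Let $x=F_r^{(t)}\cdots F_1^{(t)}v_+\in V_\sigma$, so that $(x\mid x)\equiv1$. Define a functional on $V\otimes V^{\otimes(k-1)}$ by
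$$\phi(z)=\big(\Phi(v_+\otimes z)\mid x\otimes v_+\big).$$
The scalar $\phi(v_{s_\beta}\otimes v_+)$ is obtained from $Y$ using only maps of degree at most $0$. So it suffices to show that this scalar has degree at least $-O(n)$.

\smallskip
\emph{Step 3: Computing the scalar.} For $j<r$ we have $E_jx=0$, because $F_{j+1}^{(t)}$ kills $F_j^{(t-1)}F_{j-1}^{(t)}\cdots F_1^{(t)}v_+$. Since also $(\tau,\alpha_j)=0$, the functional $\phi$ vanishes on the image of $F_j$. The coproduct formula gives $\phi(F_ju\otimes u')=-\phi(K_j^{-1}u\otimes F_ju')$. Iterating, we get
\begin{equation}\label{transfer}
\phi(F_j^{(b)}u\otimes u')=(-q)^{-b}\,\phi(u\otimes F_j^{(b)}u')\qquad\text{if }(\wt u,\alpha_j)=b\geq0.
\end{equation}

Put $a_j=(n\lambda,\alpha_1+\dots+\alpha_j)$ and $b_j=t-a_j$. The reduced word $s_\beta=s_1\cdots s_{r-1}s_rs_{r-1}\cdots s_1$ gives
$$v_{s_\beta}=F_1^{(b_1)}\cdots F_{r-1}^{(b_{r-1})}F_r^{(a_r)}\cdots F_1^{(a_1)}v_+ .$$
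Here each exponent is the pairing of the simple root with the weight of the vector being acted on. Hence \eqref{transfer} applies for $j=1,\dots,r-1$ in turn, and
$$\phi(v_{s_\beta}\otimes v_+)=(-q)^{-(b_1+\dots+b_{r-1})}\phi(z_0),$$
where
$$z_0=F_r^{(a_r)}\cdots F_1^{(a_1)}v_+\otimes F_{r-1}^{(b_{r-1})}\cdots F_1^{(b_1)}v_+ .$$
By \eqref{rule}, the vectors $v_+\otimes z_0$ and $x\otimes v_+$ are both $\equiv\tilde f_r^{\,t}\cdots\tilde f_1^{\,t}v_+$, in the source and the target of $\Phi$ respectively. Since $\Phi v_+\equiv v_+$, it follows from (C2) that $\phi(z_0)\equiv1$. As $b_j=O(n)$, this proves the lemma.
\end{proof}

\begin{proposition}\label{free}
If $\lambda$ is not self-dual, then some relay takes $1$ to $w_0$ at cost $0$.
\end{proposition}

\begin{proof}
Let $W'$ be the set of $w\in W$ such that, for every $y$, some relay takes $yw$ to $y$ at cost $0$. Since costs add, $W'$ is a subgroup. By Lemma \ref{translate}, it contains all the reflections $s_\beta$ of Lemma \ref{reflection}.

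As $\eta\neq0$ and the Dynkin diagram is connected, every simple root is the last vertex $\alpha_r$ of a path as in Lemma \ref{reflection}. If $r=1$, then $s_r\in W'$. If $r>1$, then $s_r=s_{\beta'}s_\beta s_{\beta'}\in W'$, where $\beta'=\beta-\alpha_r$. So $W'=W$, and we take $w=y=w_0$.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{examples}]
In case (a), Proposition \ref{free} gives a relay from $1$ to $w_0$ of cost $\kappa=0$.

In case (b), equation \eqref{cost} shows that an elementary relay takes $w$ to $ws_i$ at cost $(\rho,\rho)-(\rho,s_i\rho)=1$. A reduced word for $w_0$ then gives a relay from $1$ to $w_0$ of cost $\kappa=N(N-1)/2$. Since $(\rho,\rho)=N(N^2-1)/12$, we have
$$\frac{4\kappa}{(\rho,\rho+\rho^*)}=\frac{12}{N+1}<2.$$

In both cases, Proposition \ref{closing} gives a knot $K$ with the required lower bound on its diameter, and a non-adequate diagram $D$ for which that bound exceeds $2c(D)-2$. By \eqref{upper} we get $c(D)=c(K)$. Hence $K$ is not adequate, by Theorem \ref{selfdual}(a). Adding elementary relays of cost $0$ makes $c(K)$ arbitrarily large.
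\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
The inequality is \eqref{upper}. Theorem \ref{selfdual} shows that (2) implies (1), and Theorem \ref{examples}(a) shows that (1) implies (2).
\end{proof}

\end{document}
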